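\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\L{{\mathcal L}}
\def\R{{\mathcal R}}
\def\H{{\mathcal H}}
\def\J{{\mathcal J}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Linear preservers of Green's relations]{A short proof of the
classification of linear preservers of Green's relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guterman, Johnson, Kambites and Maksaev proved that if every polynomial of
degree $n$ over a field has a root, then the linear maps on $n\times n$ matrices
which preserve Green's relation $\L$ are the maps $A\mapsto PAX$ with $P$
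invertible. We give a short, self-contained proof by examining the image of $A$
one column at a time. The same argument describes the $\L$- and $\R$-preservers
over an arbitrary field, where the known exceptional construction turns out to
be the only one. With the help of Dieudonn\'e's theorem on spaces of singular
matrices, we also obtain short proofs of the classifications for $\H$ and $\J$.
\end{abstract}
\maketitle

\section{Introduction}

A linear preserver problem asks which linear maps on a space of matrices respect
a given invariant, subset or relation. The model answer is due to Frobenius
\cite{Fr}: a map preserving the determinant is a two-sided multiplication,
possibly composed with transposition. Dieudonn\'e \cite{Di} reached the same
conclusion for bijections preserving singularity, and Marcus and Purves
\cite{MP} for maps preserving invertibility of complex matrices. Other fields
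can admit non-bijective invertibility preservers, and de Seguins Pazzis
\cite{dSP} showed that these all come from division algebras.

\emph{Green's relations} \cite{Gr} compare elements of a semigroup by the
principal ideals they generate. Their bijective linear preservers were
determined for matrices over anti-negative semifields by Guterman, Johnson and
Kambites \cite{GJK}. Together with Maksaev, these authors then treated matrices
over a field $K$ \cite{GJKM}. Their central theorem \cite[Theorem 3.16]{GJKM}
does not assume bijectivity. It says that if every polynomial of degree $n$ over
$K$ has a root in $K$, then the linear $\L$-preservers on $M_n(K)$ are the maps
$A\mapsto PAX$ with $P$ invertible and $X$ arbitrary. Their proof, the only one
of which we are aware, first shows that matrices of rank $1$ have images of rank
at most $1$. It then determines the kernel of the preserver, chooses a
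complement, and constructs and compares isomorphisms between $\L$-classes of
rank $1$.

We give a proof which needs none of these steps. If $T$ preserves $\L$, then a
trace computation shows that $T(A)x=P_xAy_x$ for each vector $x$, where $P_x$ is
invertible and neither $P_x$ nor $y_x$ depends on $A$. Linearity in $x$ gives
one matrix identity, which forces the matrices $P_x$ belonging to the non-zero
columns to be proportional. This is the whole proof. The identity holds over
every field, and so it also settles the case of fields with few roots, which was
left open in \cite{GJKM}. For $\H$ and $\J$ we recover the results of
\cite{GJKM} over fields from Dieudonn\'e's theorem on spaces of singular
matrices, without the classifications of rank $1$ preservers and of
invertibility preservers which are quoted there.

Several of the ideas have precedents. The maps $A\mapsto T(A)x$ were used to
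study invertibility preservers in \cite[Section 3]{dSP}, following \cite{Di};
that is the closest earlier argument to ours, and it obtains their form from
Dieudonn\'e's theorem. For $\L$-preservers no such theorem is needed, because
the kernels of these maps are left ideals. The corresponding fact about the
kernel of $T$ itself is \cite[Remark 3.14]{GJKM}. As in \cite[Lemma 3.8]{GJKM},
the hypothesis on $K$ serves to find a singular matrix in a pencil. Over a
general field we use instead the familiar argument that a linear space of
decomposable tensors has a common factor.

Section 2 fixes notation. Section 3 deals with $\L$ and $\R$; the proof of the
main theorem consists of Lemma~\ref{span}, Lemma~\ref{column} and the argument
for Theorem~\ref{main}. Sections 4 and 5, on which that proof does not depend,
deal with $\H$ and $\J$.

\section{Preliminaries}

Throughout, $K$ is a field, $n\geq1$, and $T\colon M_n(K)\to M_n(K)$ is a linear
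map. Elements of $K^n$ are columns, $e_1,\dots,e_n$ is the standard basis,
$A^\top$ is the transpose of $A$, and $E_{ij}=e_ie_j^\top$.

For $A,B\in M_n(K)$ one writes $A\leq_\L B$, $A\leq_\R B$ or $A\leq_\J B$ when
$A$ has the form $SB$, $BS$ or $SBS'$ respectively, with $S,S'\in M_n(K)$. By
elementary linear algebra,
\begin{align*}
A\leq_\L B&\iff \ker B\subseteq\ker A,\\
A\leq_\R B&\iff \ker B^\top\subseteq\ker A^\top,\\
A\leq_\J B&\iff \rk A\leq\rk B.
\end{align*}
The pre-order $\leq_\H$ is the intersection of $\leq_\L$ and $\leq_\R$, and
$\L,\R,\J,\H$ are the associated equivalence relations. Thus $\L$, $\R$ and $\J$
mean equality of kernels, of column spaces and of ranks. For each of the four
equivalences, both $\{0\}$ and $GL_n(K)$ are classes.

We say that $T$ \emph{preserves} a relation $\sim$ if $A\sim B$ implies
$T(A)\sim T(B)$, and that it does so \emph{strongly} if the converse also holds.
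A preserver of a pre-order preserves the associated equivalence. We say that $T$
\emph{preserves invertibility} if it maps $GL_n(K)$ into itself. The following
fact is standard.

\begin{lemma}\label{span}
The invertible matrices span $M_n(K)$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $i\neq j$ the span contains
$E_{ij}=(I+E_{ij})-I$. Being closed under multiplication, it also contains
$E_{ii}=E_{ij}E_{ji}$.
\end{proof}

\section{The $\L$ and $\R$ relations}

The map $T$ preserves $\R$ exactly when $A\mapsto T(A^\top)^\top$ preserves
$\L$, and likewise for the pre-orders. It is therefore enough to give proofs
for $\L$.

\subsection{The main theorem}
We begin with a lemma which is valid over any field.

\begin{lemma}\label{column}
Suppose that $T$ preserves $\L$. For each $x\in K^n$ there exist
$P_x\in GL_n(K)$ and $y_x\in K^n$ such that
\begin{equation}\label{eq:column}
T(A)x=P_xAy_x\qquad\text{for all }A\in M_n(K).
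\end{equation}
\end{lemma}

\begin{proof}
Put $f(A)=T(A)x$. If $f=0$, take $P_x=I$ and $y_x=0$. Otherwise some coordinate
of $f$ is a non-zero linear form, and so equals $A\mapsto\tr(AC)$ for some
$C\neq0$. Let $y$ be a non-zero column of $C$.

Suppose that $f(A)=0$. If $G$ is invertible then $GA\mathrel\L A$, so $T(GA)$
has the same kernel as $T(A)$. Hence $f(GA)=0$, and in particular
$\tr(GAC)=0$. By Lemma~\ref{span} the last equation holds for all
$G\in M_n(K)$. Thus $AC=0$, and so $Ay=0$.

It follows that $A\mapsto Ay$ factors through $f$: there is $S\in M_n(K)$ with
$Ay=Sf(A)$ for all $A$. Since $Ay$ takes every value in $K^n$, the matrix $S$ is
invertible. Take $P_x=S^{-1}$ and $y_x=y$.
\end{proof}

\begin{theorem}[{\cite[Theorems 3.16 and 3.17]{GJKM}}]\label{main}
Suppose that every polynomial of degree $n$ over $K$ has a root in $K$. Then $T$
preserves $\L$ if and only if it has the form $A\mapsto PAX$ with
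$P\in GL_n(K)$ and $X\in M_n(K)$. Dually, $T$ preserves $\R$ if and only if it
has the form $A\mapsto XAP$ with such $P$ and $X$.
\end{theorem}

\begin{proof}
If $A=SB$ then $PAX=(PSP^{-1})PBX$, so the maps $A\mapsto PAX$ preserve
$\leq_\L$ and hence $\L$.

Conversely, let $T$ preserve $\L$. In the notation of Lemma~\ref{column}, write
$P_j=P_{e_j}$ and $y_j=y_{e_j}$, so that the $j$th column of $T(A)$ is
$P_jAy_j$. It suffices to show that the matrices $P_j$ with $y_j\neq0$ are
proportional. Indeed, on absorbing scalars into the $y_j$ we may then take all
the $P_j$ equal to one invertible matrix $P$, and $T(A)=PAX$ where $X$ has
columns $y_1,\dots,y_n$.

Let $x=e_i+\lambda e_j$ with $\lambda\in K$. By \eqref{eq:column} we have
$P_iAy_i+\lambda P_jAy_j=P_xAy_x$. Substituting $A=vw^\top$ and letting $v$
range over $K^n$ gives
\begin{equation}\label{eq:pencil}
(w^\top y_i)P_i+\lambda(w^\top y_j)P_j=(w^\top y_x)P_x
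\qquad\text{for all }w\in K^n.
\end{equation}
Suppose that $y_i,y_j\neq0$. A vector space is not the union of two proper
subspaces, so we can fix $w$ with $w^\top y_i\neq0$ and $w^\top y_j\neq0$. The
determinant of the left side of \eqref{eq:pencil} is then a polynomial in
$\lambda$ of degree exactly $n$. Take $\lambda$ to be a root. The right side is
now a singular scalar multiple of an invertible matrix, so it is zero. Hence
$P_i$ is a scalar multiple of $P_j$.
\end{proof}

\subsection{Arbitrary fields}
The hypothesis on $K$ was used only after \eqref{eq:pencil}. A different choice
of $w$ shows what happens without it.

\begin{theorem}\label{general}
Over any field $K$, the following are equivalent:
\begin{itemize}
\item[(i)] $T$ preserves $\L$;
\item[(ii)] $T$ preserves $\leq_\L$;
\item[(iii)] $T$ has one of the forms
\begin{itemize}
\item[(a)] $A\mapsto PAX$, where $P\in GL_n(K)$ and $X\in M_n(K)$;
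\item[(b)] $A\mapsto\alpha(Ay)$, where $0\neq y\in K^n$ and
$\alpha\colon K^n\to M_n(K)$ is an injective linear map whose non-zero values
lie in a single $\L$-class.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
We have seen that maps of type (a) preserve $\leq_\L$. Let $T$ be of type (b)
and let $A\leq_\L B$. If $Ay=0$ then $T(A)=0$. If $Ay\neq0$ then $By\neq0$, so
$T(A)\mathrel\L T(B)$. Thus (iii) implies (ii), which implies (i).

Assume (i), and keep the notation of the previous proof. Whenever $y_i$ and
$y_j$ are linearly independent, we may apply \eqref{eq:pencil} with $\lambda=1$
and with $(w^\top y_i,w^\top y_j)$ equal first to $(1,0)$ and then to $(0,1)$.
This shows that $P_i$ and $P_j$ are both proportional to $P_{e_i+e_j}$. If there
is such a pair, then every non-zero $y_k$ is independent of $y_i$ or of $y_j$.
So all the $P_k$ with $y_k\neq0$ are proportional, and $T$ is of type (a) as
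before.

If there is no such pair, then all the $y_j$ are multiples of one vector
$y\neq0$, and $T(A)=\alpha(Ay)$ for a linear map $\alpha$. Each $v\neq0$ equals
$Gy$ for some invertible $G$, so $\alpha(v)=T(G)\mathrel\L T(I)$. If $T(I)=0$
then $T=0$, which is of type (a). Otherwise $T$ is of type (b).
\end{proof}

The next statement is the field case of
\cite[Theorem 3.4 and Proposition 3.5]{GJKM}.

\begin{corollary}\label{bijective}
Over any field, and for each of $\L$, $\R$, $\leq_\L$ and $\leq_\R$, both the
bijective linear preservers and the strong linear preservers are exactly the
maps $A\mapsto PAQ$ with $P,Q\in GL_n(K)$.
\end{corollary}

\begin{proof}
These maps and their inverses preserve all four relations, so they are strong
preservers. A strong preserver has zero kernel, since $\{0\}$ is a class, and so
is bijective. Finally, let $T$ be a bijective $\L$-preserver; we may assume that
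$n\geq2$. A map of type (b) has image of dimension $n<n^2$, so $T$ is of type
(a), and surjectivity forces $X$ to be invertible.
\end{proof}

\subsection{Examples}
The maps of type (b) with $y=e_1$ are those constructed in
\cite[Lemma 3.19]{GJKM}. By Theorem~\ref{general}, that construction accounts
for every $\L$-preserver not of type (a), up to multiplying the argument on the
right by an invertible matrix.

\begin{remark}
Write the columns of $\alpha(v)$ as $Q_1v,\dots,Q_nv$, so that
$\alpha(v)x=(\sum_jx_jQ_j)v$. The condition on $\alpha$ in (b) then says that
the $Q_j$ span a non-zero subspace contained in $GL_n(K)\cup\{0\}$. Which such
subspaces exist depends on $K$, and we do not attempt to list them. Those of
dimension $n$ arise from division algebras \cite[Section 4]{dSP}.
\end{remark}

A variant of Botta's companion matrix construction (see \cite{Bo} and
\cite[Example 3.22]{GJKM}) shows that the hypothesis of Theorem~\ref{main} is
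necessary for its conclusion.

\begin{example}
Suppose that some monic polynomial of degree $n$ has no root in $K$, so that
$n\geq2$, and let $C$ be its companion matrix. Let $\alpha(v)$ have columns
$v,Cv,0,\dots,0$. Since $C$ has no eigenvector in $K^n$, the kernel of
$\alpha(v)$ is the span of $e_3,\dots,e_n$ for every $v\neq0$. Thus
$A\mapsto\alpha(Ae_1)$ preserves $\L$. It sends $E_{11}$ to a matrix of rank
$2$, so it is not of type (a).
\end{example}

\section{The $\H$ relation}

From here on we use one external result, valid over every field. It is restated
in \cite[Theorem 4]{dSP}, and a short elementary proof is given in \cite{dSP2}.

\begin{theorem}[Dieudonn\'e \cite{Di}]\label{dieudonne}
A linear subspace of $M_n(K)$ containing no invertible matrix has codimension at
least $n$. If its codimension is $n$, then it is $\{A:Ay=0\}$ or
$\{A:A^\top y=0\}$ for some non-zero $y\in K^n$.
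\end{theorem}

The following counterpart of Lemma~\ref{column} comes from
\cite[Section 3.3]{dSP}.

\begin{lemma}\label{Hcolumn}
Suppose that $T$ preserves invertibility, and let $0\neq x\in K^n$. Then
$A\mapsto T(A)x$ has the form $A\mapsto PAy$ or $A\mapsto PA^\top y$, with
$P\in GL_n(K)$ and $y\neq0$.
\end{lemma}

\begin{proof}
The kernel of this map has codimension at most $n$ and contains no invertible
matrix. By Theorem~\ref{dieudonne}, the map is onto $K^n$ and has the same
kernel as $A\mapsto Ay$ or $A\mapsto A^\top y$ for some $y\neq0$. Two linear
surjections onto $K^n$ with the same kernel differ by an automorphism of $K^n$.
\end{proof}

The equivalence of (i) and (iii) below is \cite[Theorem 4.3]{GJKM}.

\begin{theorem}\label{Hmain}
Over any field $K$, the following are equivalent:
\begin{itemize}
\item[(i)] $T$ preserves $\H$;
\item[(ii)] $T$ preserves $\leq_\H$;
\item[(iii)] $T=0$ or $T$ preserves invertibility.
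\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $T\neq0$ preserves $\H$. For invertible $G$, the matrix $T(G)$ has
the same kernel and the same column space $W$ as $T(I)$. By Lemma~\ref{span},
every $T(A)$ has its columns in $W$. In particular $T(I)\neq0$, and we may
choose $x$ with $T(I)x\neq0$. The kernel of $A\mapsto T(A)x$ contains no
invertible matrix and has codimension at most $\dim W$. So $W=K^n$ by
Theorem~\ref{dieudonne}, and (i) implies (iii).

Suppose that $T$ preserves invertibility and that $A\leq_\H B$. Then $By=0$
implies $Ay=0$, and $B^\top y=0$ implies $A^\top y=0$. By Lemma~\ref{Hcolumn},
$T(B)x=0$ implies $T(A)x=0$; that is, $T(A)\leq_\L T(B)$. The same argument for
the invertibility preserver $A\mapsto T(A)^\top$ gives $T(A)\leq_\R T(B)$. As
the zero map also preserves $\leq_\H$, (iii) implies (ii), which implies (i).
\end{proof}

To obtain explicit forms we reduce to Section 3. The reduction is essentially a
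proposition of \cite[Section 3.3]{dSP}, which we prove by the substitution used
for \eqref{eq:pencil}.

\begin{proposition}\label{reduction}
If $T$ preserves invertibility, then $T$ or $A\mapsto T(A^\top)$ preserves $\L$.
\end{proposition}

\begin{proof}
We may assume that $n\geq2$. If the first form in Lemma~\ref{Hcolumn} holds for
every $x\neq0$, then $\ker A$ determines $\ker T(A)$, so $T$ preserves $\L$. If
the second always holds, the same applies to $A\mapsto T(A^\top)$. Otherwise
there are $x,x'$ such that, for all $A$,
\[
T(A)x=PAy\qquad\text{and}\qquad T(A)x'=QA^\top z,
\]
with $P,Q$ invertible and $y,z\neq0$. Replacing $T$ by $A\mapsto T(A^\top)$ and
interchanging $x$ and $x'$ if necessary, we may suppose that
$T(A)(x+x')=SAu$ for some matrix $S$ and vector $u$ (with $u=0$ if $x+x'=0$).
Choose $w\neq0$ with $w^\top u=0$. Substituting $A=vw^\top$ for all $v$ gives
$(w^\top y)P+Qwz^\top=0$. This is impossible, since the first term has rank $0$
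or $n$ and the second has rank $1$.
\end{proof}

We can now deduce \cite[Corollary 4.5]{GJKM} and the field case of
\cite[Theorem 4.4]{GJKM}. Call $T$ \emph{standard} if it has the form
$A\mapsto PAQ$ or $A\mapsto PA^\top Q$ with $P,Q\in GL_n(K)$.

\begin{corollary}\label{Hstandard}
Suppose that $T$ is bijective, or that $T\neq0$ and every polynomial of degree
$n$ over $K$ has a root in $K$. Then $T$ preserves $\H$ if and only if it is
standard.
\end{corollary}

\begin{proof}
By Theorem~\ref{Hmain}, $T$ preserves $\H$ if and only if it preserves
invertibility, which standard maps do. If $T$ preserves invertibility, then
Proposition~\ref{reduction}, followed by Corollary~\ref{bijective} or
Theorem~\ref{main}, shows that it has the form $A\mapsto PAX$ or
$A\mapsto PA^\top X$ with $P$ invertible. Since $T(I)=PX$ is invertible, so
is $X$.
\end{proof}

\section{The $\J$ relation}

Our last theorem combines \cite[Theorem 5.3]{GJKM} with the field case of
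\cite[Theorem 5.2]{GJKM}. The proof there follows the class of rank $1$
matrices; it is quicker to follow the class of invertible matrices. Write
$\J_r$ for the set of matrices of rank $r$.

\begin{theorem}
Over any field $K$, the following are equivalent:
\begin{itemize}
\item[(i)] $T$ preserves $\J$;
\item[(ii)] $T$ preserves $\leq_\J$;
\item[(iii)] $T=0$ or $T$ is standard.
\end{itemize}
\end{theorem}

\begin{proof}
Standard maps leave rank unchanged, so (iii) implies (ii), which implies (i).
Suppose that $T\neq0$ preserves $\J$. Its kernel is closed under multiplication
on either side by invertible matrices, so by Lemma~\ref{span} it is a two-sided
ideal. The ring $M_n(K)$ is simple, and so $T$ is bijective. As $T$ maps each of
the finitely many classes $\J_r$ into a class, it permutes these classes, and it
fixes $\J_0$. By Theorem~\ref{Hmain} and Corollary~\ref{Hstandard}, it suffices
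to show that $T(\J_n)=\J_n$.

If $K$ is infinite, let $B=T^{-1}(I)$. The polynomials $\det(I+\lambda B)$ and
$\det(T(I)+\lambda I)$ are non-zero, so for some $\lambda\in K$ both
$I+\lambda B$ and its image are invertible. Hence $T(\J_n)=\J_n$.

If $K$ has $q$ elements, we count. A matrix of rank $r\geq1$ can be written in
exactly $|GL_r(K)|$ ways as the product of an $n\times r$ and an $r\times n$
matrix, both of rank $r$. Therefore
\[
|\J_r|=\prod_{i=0}^{r-1}\frac{(q^n-q^i)^2}{q^r-q^i}
=q^{r(r-1)/2}\prod_{i=0}^{r-1}\frac{(q^{n-i}-1)^2}{q^{r-i}-1}.
\]
The largest power of $q$ dividing $|\J_r|$ is thus $q^{r(r-1)/2}$. So
$\J_1,\dots,\J_n$ have distinct cardinalities, and again $T(\J_n)=\J_n$.
\end{proof}

\end{document}
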